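\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\bbr}{\mathbb R}
\newcommand{\bbc}{\mathbb C}
\newcommand{\bbs}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dg}{\dagger}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\les}{\lesssim}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ (#1):}

\title[Incompressible Schr\"odinger flow at low regularity]{Unconditional local well-posedness of the incompressible Schr\"odinger flow at low regularity in two and three dimensions}
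\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the incompressible Schr\"odinger flow (ISF) on any smooth bounded domain in $\bbr^d$, $d=2,3$, is locally well-posed in $H^s$ for $1+d/3\le s\le3$, including both endpoints. Uniqueness is unconditional, the lifespan depends only on the $H^{1+d/3}$ norm, and the flow is continuous in $H^s$ and Lipschitz in $L^2$. Existence and uniqueness were previously known for $H^3$ data on simply connected planar domains. The main tools are an exact equation for the determinant of two solutions and an endpoint bilinear estimate for Schr\"odinger equations with Lipschitz coefficients. We also show that the Lipschitz bound fails below $H^{4/3}$ on the disc and below $H^{19/12}$ on the ball, so the theorem does not extend to the whole subcritical range.
\end{abstract}
\maketitle

\section{Introduction}

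Let $\Omega\subset\bbr^d$, $d\in\{2,3\}$, be a bounded connected open set with smooth boundary and outer unit normal $\nu$. The incompressible Schr\"odinger flow (ISF) is the following system for a spinor $\psi=(\psi_1,\psi_2)^\top\in\bbc^2$ and a real pressure $p$:
\begin{equation}\label{ISF}
\ii\hbar\pa_t\psi+\frac{\hbar^2}{2}\Delta\psi=p\psi,\qquad |\psi|=1,\qquad \dv\Im(\psi^\dg\nabla\psi)=0,\qquad \pa_\nu\psi|_{\pa\Omega}=0 .
\end{equation}
Here $\hbar>0$ and $\psi^\dg=(\bar\psi_1,\bar\psi_2)$. Chern et al. \cite{CKPSW} proposed \eqref{ISF} for simulating an inviscid fluid with velocity $v=\hbar\Im(\psi^\dg\nabla\psi)$. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices. On a simply connected planar domain, the director $n=\psi^\dg\sigma\psi\in\bbs^2$ solves the closed equation
\begin{equation}\label{director}
\pa_tn+(v\cdot\nabla)n=\frac\hbar2\,n\times\Delta n,\qquad v=\frac\hbar2\nabla^\perp\Delta_D^{-1}\big(n\cdot(\pa_1n\times\pa_2n)\big),\qquad \pa_\nu n|_{\pa\Omega}=0,
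\end{equation}
where $\nabla^\perp=(-\pa_2,\pa_1)$ and $\Delta_D$ is the Dirichlet Laplacian.

Without the transport term, \eqref{director} is the Schr\"odinger map equation, whose classical local theory is in \cite{SSB,DW,M}. On bounded domains, $H^3$ solutions were constructed by Chen and Wang \cite{CW}, and by Chen, Wang and Wang \cite{CWW} in the presence of a prescribed velocity. A viscous coupling is treated in \cite{HZ}. On flat tori, Tu and Zhou \cite{TZ} recently used bilinear and Morawetz estimates to solve the Schr\"odinger map equation in $H^s$ for $s>11/6$ if $d=2$ and for $s>2$ if $d=3$, with uniqueness as a limit of smooth solutions. The work closest to ours is that of Kim \cite{K}, who proved local existence and uniqueness for \eqref{ISF} and \eqref{director} in $L^\infty(0,T;H^3)$ when $\Omega$ is planar and simply connected.

Our first goal is to treat all smooth bounded domains in both physical dimensions, and to go below the exponent $1+d/2$, so that $\nabla\psi$ may be unbounded. Set
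\[\gamma:=\frac d3,\qquad s_0:=1+\gamma,\qquad \cD^s:=\big\{\psi\in H^s(\Omega;\bbs^3):\ \pa_\nu\psi=0,\ \dv\Im(\psi^\dg\nabla\psi)=0\big\}.\]
Thus $s_0=5/3$ in the plane and $s_0=2$ in space.

\begin{definition}\label{def:spinor}
A solution to \eqref{ISF} on $[0,T]$ is a pair
\[\psi\in L^\infty(0,T;H^{s_0})\cap C([0,T];L^2),\qquad p\in L^2(0,T;H^{s_0-2})\]
such that $\psi(t)\in\cD^{s_0}$, $p(t)$ is real with mean zero, and the first equation of \eqref{ISF} holds in distributions.
\end{definition}

As in \cite{K}, the condition on the mean of $p$ fixes a phase depending only on time.

\begin{theorem}\label{thm:spinor}
Let $s_0\le s\le3$ and $R>0$. There are $T_*,C_*>0$, depending only on $R$, $\Omega$ and $\hbar$, such that the following holds for data $\psi_0\in\cD^s$ with $\|\psi_0\|_{H^{s_0}}\le R$.
\begin{enumerate}
\item There is a solution with $\psi(0)=\psi_0$, $\psi\in C([0,T_*];H^s)$ and $p\in L^2(0,T_*;H^\gamma)$.
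\item On any interval $[0,T]$, there is at most one solution in the sense of Definition \ref{def:spinor} with data $\psi_0$.
\item The map $\psi_0\mapsto\psi$ is continuous from $H^s$ to $C([0,T_*];H^s)$, and
\begin{equation}\label{Lip}
\sup_{0\le t\le T_*}\|\tilde\psi(t)-\psi(t)\|_{L^2}\le C_*\|\tilde\psi_0-\psi_0\|_{L^2}.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, an $H^s$ solution continues as long as its $H^{s_0}$ norm stays bounded. The second result transfers this to the director.

\begin{definition}
A solution to \eqref{director} on $[0,T]$ is a map $n\in L^\infty(0,T;H^{5/3}(\Omega;\bbs^2))\cap C([0,T];L^2)$ with $\pa_\nu n=0$ that satisfies the equation in distributions.
\end{definition}

\begin{theorem}\label{thm:director}
Let $\Omega\subset\bbr^2$ be simply connected, $5/3\le s\le3$ and $R>0$. There is $T_*=T_*(R,\Omega,\hbar)>0$ such that, for each $n_0\in H^s(\Omega;\bbs^2)$ with $\pa_\nu n_0=0$ and $\|n_0\|_{H^{5/3}}\le R$, equation \eqref{director} has exactly one solution on $[0,T_*]$ with $n(0)=n_0$. The map $n_0\mapsto n$ is continuous from $H^s$ to $C([0,T_*];H^s)$.
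\end{theorem}

Scaling suggests that Theorem \ref{thm:spinor} might hold with any exponent above $d/2$ in place of $s_0$. This is false.

\begin{theorem}\label{thm:fail}
Let $\Omega$ be the unit ball of $\bbr^d$. Put $s_1=4/3$ if $d=2$ and $s_1=19/12$ if $d=3$, and let $0\le s<s_1$. For all $T_*,C_*,\e>0$, there are two smooth global solutions to \eqref{ISF} whose data lie within $\e$ of $(1,0)^\top$ in $H^s$ and for which \eqref{Lip} fails.
\end{theorem}

\begin{remark}
The case $d=2$, $s=3$ of Theorems \ref{thm:spinor} and \ref{thm:director} contains both theorems of \cite{K}. We do not decide the range $s_1\le s<s_0$. Also, Theorem \ref{thm:fail} does not exclude a merely continuous flow below $s_1$.
\end{remark}

We work directly with the spinor. The determinant $z=\det(\psi,\tilde\psi)$ of two solutions satisfies an equation that does not contain $\tilde p-p$, and its $L^2$ norm is controlled by $\|z\nabla\psi\|_{L^2_{t,x}}$ and $\|z\nabla\tilde\psi\|_{L^2_{t,x}}$. We estimate such products for equations whose source loses a full derivative. For this we use time intervals of length $1/N$ at frequency $N$, as in \cite{BGT04}, and reflect across the boundary, as in \cite{A,BSS}. Comparable frequencies are handled by the interaction Morawetz method \cite{CKSTT,CGT,PV}, which Planchon \cite{P} applied on bounded domains. The regularity $\gamma$ of $\nabla\psi$ is the endpoint of the ranges obtained for the cubic Schr\"odinger equation in \cite{BSS,J,P}. To reach it, we gain a power for separated frequencies, by showing that a slow wave cannot keep concentrating along the paths of a fast one.

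The paper is arranged as follows. Section \ref{sec:2} derives the equations for $p$ and $z$, and Section \ref{sec:3} proves the bilinear estimates. Section \ref{sec:4} contains the a priori estimates and uniqueness. Section \ref{sec:5} constructs $H^3$ solutions by regularization. The three theorems are proved in Sections \ref{sec:6}--\ref{sec:8}.

\section{Derivation of the pressure and difference equations}\label{sec:2}

After rescaling $t$ and $p$, the first equation of \eqref{ISF} reads
\[L\psi=p\psi,\qquad L:=\ii\pa_t+\Delta ,\]
and \eqref{director} has $\hbar=2$. We use this normalization from now on. We write $\|\cdot\|$ for the spatial $L^2$ norm, and $L^rY$ for $L^r(0,T;Y)$. Repeated coordinate indices are summed.

Let $\cH^s$ be the domain of $(1-\Delta)^{s/2}$ for the Neumann Laplacian, and $\cH^{-s}$ its dual. Then $\cH^s=H^s$ for $-1/2<s<3/2$, and $\cH^s=\{u\in H^s:\pa_\nu u=0\}$ for $3/2<s\le3$; see \cite{G}. Multiplication by an $H^{s_0}$ function is bounded on $\cH^\theta$ for $|\theta|\le1$, and
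\begin{equation}\label{Sob}
H^{s_0}\subset W^{1,6},\qquad H^\gamma\cdot H^\gamma\subset H^{\gamma/2}\subset L^3,\qquad L^{6/5}\subset\cH^{-1}.
\end{equation}
A solution belongs to $L^2\cH^{s_0}\cap H^1\cH^{s_0-2}$. Since $s_0-1\ge2-s_0$, the bilinear identities used below extend by density from smooth functions to this space. The constraints are used only after this extension.

\subsection{The moving frame}
We use a spinor version of the frames of \cite{CSU}. Put $\psi^\perp=(-\bar\psi_2,\bar\psi_1)^\top$, so that $\det(\psi,\psi^\perp)=1$. With $\pa_0=\pa_t$, define $a_\alpha=\Im(\psi^\dg\pa_\alpha\psi)$ and $q_\alpha=\det(\psi,\pa_\alpha\psi)$. Then
\begin{equation}\label{frame}
\pa_\alpha\psi=\ii a_\alpha\psi+q_\alpha\psi^\perp,\qquad \pa_\alpha\psi^\perp=-\ii a_\alpha\psi^\perp-\bar q_\alpha\psi .
\end{equation}
The vectors $a=(a_1,\dots,a_d)$ and $q=(q_1,\dots,q_d)$ are tangent to $\pa\Omega$. Differentiating \eqref{frame} gives, for any sufficiently regular unit spinor,
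\begin{gather}
\Delta\psi=(\ii\dv a-|\nabla\psi|^2)\psi+(\dv q)\psi^\perp,\label{Lap}\\
\pa_ta=\nabla a_0+2\Im(\bar q_0q),\qquad \pa_tq=\nabla q_0-2\ii q_0a+2\ii a_0q .\label{compat}
\end{gather}
Hence $L\psi=p\psi$ is equivalent to
\begin{equation}\label{ISFframe}
\dv a=0,\qquad q_0=\ii\dv q,\qquad p=-a_0-|\nabla\psi|^2 .
\end{equation}

\subsection{The pressure}
For a symmetric matrix field $S\in L^2$, let $\mathcal PS$ be the function of mean zero with
\[\int_\Omega\mathcal PS\,\Delta\varphi\,dx=-2\int_\Omega S:\nabla^2\varphi\,dx\qquad\text{for all }\varphi\in\cH^2 .\]

\begin{lemma}\label{lem:p}
The operator $\mathcal P$ is bounded on $H^\theta$ for $0\le\theta\le1$. Every solution satisfies $p=\mathcal PS$, where $S_{jk}=\Re(\pa_j\psi^\dg\pa_k\psi)$.
\end{lemma}

\begin{proof}
The case $\theta=0$ is elliptic regularity. If $S\in H^1$, we integrate by parts. Since $\nabla\varphi$ is tangential on $\pa\Omega$, its $H^{-1/2}(\pa\Omega)$ norm is at most $C\|\nabla\varphi\|$. Thus $|\int\mathcal PS\,\Delta\varphi|\les\|S\|_{H^1}\|\nabla\varphi\|$, which is the case $\theta=1$. The other cases follow by interpolation.

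Now let $\varphi$ be smooth with $\pa_\nu\varphi=0$, and put $Y=2\nabla\varphi\cdot\nabla\psi+\psi\Delta\varphi$. Then
\begin{equation}\label{momentum}
\frac d{dt}\int_\Omega a\cdot\nabla\varphi\,dx=\Im\int_\Omega\pa_t\psi^\dg\,Y\,dx .
\end{equation}
The left-hand side vanishes. By the equation, the right-hand side equals
\[\Re\int_\Omega(p\psi-\Delta\psi)^\dg Y\,dx=\int_\Omega\Big(p\,\dv(|\psi|^2\nabla\varphi)+2S:\nabla^2\varphi+\frac12\nabla\Delta\varphi\cdot\nabla|\psi|^2\Big)dx .\]
Since $|\psi|=1$, this gives $p=\mathcal PS$.
\end{proof}

Suppose $\|\psi\|_{L^\infty H^{s_0}}\le A$. Lemma \ref{lem:p} and \eqref{Sob} bound $p$ in $L^\infty H^{\gamma/2}$, and hence $\pa_t\psi$ in $L^\infty H^{s_0-2}$. Interpolating and using $H^{1+d/4}\subset W^{1,4}$, we obtain
\begin{equation}\label{basic}
\|p\|\les\|\nabla\psi\|_{L^4}^2,\qquad \|p\|_{L^\infty H^{\gamma/2}}\le C(A),\qquad \|\psi(t)-\psi(t')\|_{W^{1,4}}\le C(A)|t-t'|^{d/24}.
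\end{equation}

\subsection{The difference of two solutions}
For solutions $(\psi,p)$ and $(\tilde\psi,\tilde p)$, set $w=\psi^\dg\tilde\psi$ and $z=\det(\psi,\tilde\psi)$. Then
\[\tilde\psi=w\psi+z\psi^\perp,\qquad |w|^2+|z|^2=1,\qquad |\tilde\psi-\psi|^2=|w-1|^2+|z|^2 .\]

\begin{lemma}
We have $\pa_\nu z=0$ and
\begin{gather}
Lz=2\ii a\cdot\nabla z+(p+\tilde p+2|\nabla\psi|^2)z-2q\cdot\nabla w,\label{zeq}\\
\nabla w=\ii(\tilde a-a)w+z\bar q-\bar z\tilde q,\qquad \frac d{dt}\int_\Omega w\,dx=\ii\int_\Omega(p-\tilde p)w\,dx .\label{weq}
\end{gather}
\end{lemma}

\begin{proof}
The Leibniz rule gives $Lz=(p+\tilde p)z+2\det(\pa_k\psi,\pa_k\tilde\psi)$. By \eqref{frame},
\[\pa_k\tilde\psi=(\pa_kw+\ii a_kw-\bar q_kz)\psi+(\pa_kz-\ii a_kz+q_kw)\psi^\perp .\]
Therefore $\det(\pa_k\psi,\pa_k\tilde\psi)=\ii a\cdot\nabla z+(|a|^2+|q|^2)z-q\cdot\nabla w$, which proves \eqref{zeq}. The first identity in \eqref{weq} follows from \eqref{frame} and $\psi^\dg\tilde\psi^\perp=-\bar z$. The second follows from the two equations and Green's formula.
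\end{proof}

\section{Bilinear estimates}\label{sec:3}

In this section $0<T\le1$. On $\Omega$ we define, for $\Lambda\ge1$,
\[\|u\|_{X^\alpha}:=\|u\|_{L^\infty\cH^\alpha}+\|Lu\|_{L^2\cH^{\alpha-1}},\qquad \|F\|_{H_\Lambda}:=\inf_{F=F_1+F_2}\big(\|F_1\|_{H^\gamma}+\Lambda^{\gamma/2}\|F_2\|_{H^{\gamma/2}}\big).\]
An operator bounded on $H^\gamma$ and on $H^{\gamma/2}$ is bounded on $H_\Lambda$ uniformly in $\Lambda$. These norms will give the unconditional uniqueness.

\begin{proposition}\label{prop:bilinear}
There is $\delta>0$ such that
\begin{align}
\|z\nabla u\|_{L^2L^2}&\les T^\delta\|u\|_{X^{s_0}}\|z\|_{X^0},\label{B1}\\
\big\||\nabla u||\nabla W|\big\|_{L^2L^2}&\les T^\delta\|u\|_{X^{s_0}}\|W\|_{X^1},\label{B2}\\
\|zW\|_{L^2L^2}&\les T^\delta\|W\|_{X^1}\|z\|_{X^0},\label{B3}\\
\|\pa_j\bar u\,\pa_ku\|_{L^2H_\Lambda}&\les T^\delta\|u\|_{L^\infty\cH^{s_0}}\big(\|u\|_{L^\infty\cH^{s_0}}+\|Lu\|_{L^2H_\Lambda}\big).\label{B4}
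\end{align}
The constants depend only on $\Omega$.
\end{proposition}

\subsection{Preliminaries}
Until Section \ref{sec:charts} we work on $\bbr^d$ with
\[\cL:=\ii\pa_t+\dv(g\nabla).\]
Here $g(x)$ is a real symmetric Lipschitz matrix with $|g-I|\le\e_0$, and $\e_0$ is a small absolute constant. A \emph{wave} is a function $u\in C([0,T];L^2)$ with $\cL u\in L^2L^2$ whose spatial Fourier support, or \emph{spectrum}, lies in a fixed bounded set. The numbers $K,M,N\ge1$ are dyadic.

Let $\rho=c\langle x\rangle^{-10}$ have integral one, and $\rho_\lambda=\lambda^d\rho(\lambda\,\cdot)$. Then $\rho_\lambda*\rho_\lambda\les\rho_\lambda$. If $u$ has spectrum in a ball $B(\xi_0,C\lambda)$, a reproducing formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{repro}
|u|^2+\lambda^{-2}|(\nabla-\ii\xi_0)u|^2\les\rho_\lambda*|u|^2 .
\end{equation}
If $u$ has spectrum in $B(0,CN)$ and $m$ is a bump function adapted to a ball of radius $\lambda\les N$, then
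\begin{equation}\label{comm}
\|[\cL,m(D)]u\|\les N^2\lambda^{-1}\|u\|,
\end{equation}
because Schur's test bounds $[g,m(D)]$ by $C\lambda^{-1}$. For a real, bounded, Lipschitz $\Phi(t,x)$, we have
\begin{equation}\label{mass}
\frac d{dt}\int\Phi|u|^2dx=\int\Big(\pa_t\Phi\,|u|^2+2g\nabla\Phi\cdot\Im(\bar u\nabla u)+2\Phi\Im(\bar u\cL u)\Big)dx .
\end{equation}

Whenever a wave is evaluated on a time interval, the interval is intersected with $[0,T]$. Put
\[[u]_I:=\sup_I\|u\|^2+\int_I\|u\|\|\cL u\|\,dt,\qquad e_N[u]:=\|u\|^2+N^{-1}\|u\|\|\cL u\|\quad\text{on }[0,T].\]
Extend $e_N[u]$ by $\|u(0)\|^2$ on $[-1/N,0)$ and by zero elsewhere. Since $|\frac d{dt}\|u\|^2|\le2\|u\|\|\cL u\|$,
\begin{equation}\label{avg}
[u]_I\les\bar e_N[u](t):=N\int_{t-3/N}^{t+3/N}e_N[u]\,dt'\qquad\text{if }I\subset[t-2/N,\,t+2/N].
\end{equation}

\subsection{Comparable frequencies}

\begin{lemma}\label{lem:Mor}
If the waves $u,f$ have spectrum in $B(0,2N)$, then
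\[\|uf\|_{L^2L^2}^2\les N^{2\gamma}\Big(N^{-1}\sup_t\|u\|^2\|f\|^2+\int_0^T\big(\|u\|^2e_N[f]+\|f\|^2e_N[u]\big)dt\Big).\]
\end{lemma}

\begin{proof}
Mollifying $g$ at scale $1/N$ changes $\cL u$ by $O(N\|u\|)$ in $L^2$. So we may assume $|\nabla^jg|\les N^{j-1}$ for $j\ge1$.

\step{The weight} If $d=3$, let $\Theta_0(r)=|r|$. If $d=2$, following \cite{CGT}, let $\Theta_0$ be radial, convex, smooth off the origin, equal to $|r|^2\log(1/|r|)$ near the origin, and affine in $|r|$ for large $|r|$. In both cases $|\nabla^j\Theta_0|\les|r|^{1-j}$ for $j\ge1$, and $-\Delta^2\Theta_0\ge8\pi\delta_0-C$. With $\lambda=N^{2/3}$, put $\Theta=\rho_N*\big(\lambda^{-1}\Theta_0(\lambda\,\cdot)\big)$. This function is convex, and
\[|\nabla^j\Theta|\les(|r|+N^{-1})^{1-j}\quad(1\le j\le4),\qquad -\Delta^2\Theta\ge8\pi\lambda^{3-d}\rho_N-CN^2 .\]

\step{The identity} The function $F(x,y)=u(x)f(y)$ solves $\ii\pa_tF+\dv(\mathbf g\nabla F)=H$ on $\bbr^{2d}$, where $\mathbf g=\operatorname{diag}(g(x),g(y))$ and $H=\cL u\otimes f+u\otimes\cL f$. For a real vector field $X$, integration by parts gives
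\begin{align*}
\frac d{dt}\int X\cdot\Im(\bar F\nabla F)={}&\int2\mathbf g^{ab}\pa_aX^c\Re(\pa_b\bar F\pa_cF)-\frac12\int|F|^2\dv(\mathbf g\nabla\dv X)\\
&-\int X^c\pa_c\mathbf g^{ab}\,\pa_a\bar F\pa_bF+\Re\int\bar H\,(2X\cdot\nabla F+F\dv X).
\end{align*}
Take $X=(Z,-Z)$, where $Z=B^{1/2}(\nabla\Theta)(B^{-1/2}r)$, $r=x-y$ and $B=g(y)$. Then $|\pa_B^i\pa_r^jZ|\les(|r|+N^{-1})^{-j}$ for $i+j\le3$. In particular, the second line is $O(N^2\|F\|^2+N\|F\|\|H\|)$.

If $\mathbf g$ is replaced by $\operatorname{diag}(B,B)$ and $B$ is treated as a constant, the integrand in the first line is
\[2\Re\big(\overline{DF}\cdot B^{1/2}\nabla^2\Theta\,B^{1/2}DF\big)-2\Delta^2\Theta\,|F|^2\ge\big(c\lambda^{3-d}\rho_N(r)-CN^2\big)|F|^2 .\]
Here $D=\nabla_x-\nabla_y$, and the derivatives of $\Theta$ are evaluated at $B^{-1/2}r$. Every remaining term contains a derivative of $g$ or a factor $g(x)-g(y)=O(|r|)$. These terms therefore have coefficients $O(1)$ in front of $|\nabla F|^2$ and $O(N^2)$ in front of $|F|^2$. Integrating in time, we find
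\[\lambda^{3-d}\int_0^T\!\!\int\rho_N(x-y)|F|^2\les N\sup_t\|F\|^2+\int_0^T\big(N^2\|F\|^2+N\|F\|\|H\|\big)dt .\]
The lemma follows from \eqref{repro} and $N^2\lambda^{d-3}=N^{2\gamma}$.
\end{proof}

\subsection{Separated frequencies}
An \emph{$N$-curve} is a Lipschitz map $\Gamma:\bbr\to\bbr^d$ such that $|\dot\Gamma-2\xi_0|\le N/2$ a.e., for some fixed $\xi_0$ with $N/2\le|\xi_0|\le2N$. We first show that a wave of frequency $N$ can be replaced by such a curve.

\begin{lemma}\label{lem:curve}
Let $u,f$ be waves, where $f$ has spectrum in $\{N/2\le|\xi|\le2N\}$. If $|I|\le1/N$, then
\[\int_I\!\int|uf|^2dx\,dt\les[f]_I\,\sup_\Gamma\int_I|u(t,\Gamma(t))|^2dt ,\]
with the supremum taken over $N$-curves.
\end{lemma}

\begin{proof}
By \eqref{comm} and a finite partition of unity, we may assume that $f$ has spectrum in $B(\xi_0,\lambda)$, where $\lambda=\e_0N$ and $N/2\le|\xi_0|\le2N$. Let $t_0$ be the left endpoint of $I$, and set
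\[\Phi_0(t,x)=\sup\Big\{\int_{t_0}^t|u(t',\Gamma(t'))|^2dt':\ \Gamma(t)=x,\ |\dot\Gamma-2\xi_0|\le N/2\Big\}.\]
This function is Lipschitz, since $|u|^2$ is bounded and Lipschitz in $x$. Prolonging a curve by a segment shows that $\pa_t\Phi_0+b\cdot\nabla\Phi_0\ge|u|^2$ a.e. whenever $|b-2\xi_0|\le N/2$. Hence $\Phi=\rho_\lambda*\Phi_0$ and $\Psi=\pa_t\Phi+2\xi_0\cdot\nabla\Phi$ satisfy
\[\Psi\ge\rho_\lambda*|u|^2+\frac N2|\nabla\Phi|,\qquad \rho_\lambda*\Psi\le C\Psi .\]
By \eqref{repro}, $\big|g\Im(\bar f\nabla f)-\xi_0|f|^2\big|\le C\e_0N\rho_\lambda*|f|^2$. The constants here are absolute. Thus \eqref{mass} gives
\[\frac d{dt}\int\Phi|f|^2\ge(1-C\e_0)\int\Psi|f|^2-2\|\Phi_0\|_{L^\infty}\|f\|\|\cL f\| .\]
We fix $\e_0$ so that $C\e_0\le1/2$ and integrate over $I$. Finally, $\int|uf|^2\les\int\Psi|f|^2$ by \eqref{repro}.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $u$ be a wave with spectrum in a ball of radius $O(\mu)$ contained in $B(0,CM)$, where $\mu\le M$. If $N/M$ is sufficiently large, then for every interval $I$ and every $N$-curve $\Gamma$,
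\[N\int_I|u(t,\Gamma(t))|^2dt\les\mu^{d-1}[u]_I .\]
\end{lemma}

\begin{proof}
Let $\zeta=\mu(\Gamma(t)-x)\cdot\xi_0/|\xi_0|$, so that $\pa_t\zeta\ge\mu N/2$. By \eqref{repro},
\[\int\langle\zeta\rangle^{-2}|\nabla u|^2\les M^2\int\langle\zeta\rangle^{-2}|u|^2,\qquad |u(t,\Gamma(t))|^2\les\mu^d\int\langle\zeta\rangle^{-2}|u|^2 .\]
Apply \eqref{mass} with $\Phi=\arctan\zeta$. The first inequality lets us absorb the flux term, and we get $\mu N\int_I\int\langle\zeta\rangle^{-2}|u|^2\les[u]_I$. The second inequality finishes the proof.
\end{proof}

In three dimensions Lemma \ref{lem:trace} gives exactly the factor $M^{2\gamma}$, which cannot be summed at the endpoint. The next lemma improves it on average in time.

\begin{lemma}\label{lem:gain}
There is $K_0$ with the following property. Let $K_0\le K\le M$, let $u$ be a wave with spectrum in $B(0,2M)$, and put $h=1/(KM)$. Then
\[G(t):=\sup\Big\{N\int_{t-h}^{t+h}|u(t',\Gamma(t'))|^2dt':\ N\ge KM,\ \Gamma\text{ an $N$-curve}\Big\}\]
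satisfies $\|G\|_{L^2(\bbr)}\les K^{-1/120}M^{2\gamma}\|e_M[u]\|_{L^2(\bbr)}$.
\end{lemma}

\begin{proof}
If $d=2$, Lemma \ref{lem:trace} and \eqref{avg} give $G\les M\bar e_M[u]$, and $M\le K^{-1/3}M^{2\gamma}$. So let $d=3$, and choose
\[\ell=\lfloor K^{1/60}\rfloor,\qquad \mu=\ell^{-9}M,\qquad \tau=\ell^{-27}M^{-1},\qquad r=\ell^2\tau\mu=\ell^{-34}.\]
Then $h\le\tau/(4\ell)$. Fix $t_*\in\bbr$. For $1\le k\le\ell$, let $I_k$ be the interval of radius $h$ about $t_*+k\tau/\ell$. These intervals lie in $J=[t_*,t_*+2\tau]$. Discard those that miss $[0,T]$. For each remaining $k$, choose $t_k\in I_k\cap[0,T]$ and an $N_k$-curve $\Gamma_k$ with $N_k\ge KM$.

\step{Frequency decomposition} Using a smooth partition of unity, write $u=\sum_\xi u_\xi$. Here $\xi$ runs over $O(\ell^{27})$ points of $\mu\mathbb Z^3$ with $|\xi|\les M$, and $u_\xi$ has spectrum in $B(\xi,C\mu)$. By \eqref{comm}, $\sum_\xi\|\cL u_\xi\|^2\les\|\cL u\|^2+\ell^{45}M^2\|u\|^2$. Since $\ell^{45/2}M\tau\le1$, it follows that
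\begin{equation}\label{orth}
\sum_\xi[u_\xi]_J\les[u]_J .
\end{equation}

\step{Mass meeting a curve for the first time} Let $0\le\chi_k\le1$ be smooth, equal to one on $\Gamma_k(\bbr)$ and supported in its $r$-neighborhood, with $|\nabla\chi_k|\les1/r$. For $t\in J$, set
\[\chi_{k,\xi}(t,x)=\chi_k\big(x+2(t_k-t)g(x)\xi\big),\qquad \beta_{k,\xi}=\chi_{k,\xi}\prod_{j<k}(1-\chi_{j,\xi}).\]
Then $\sum_k\beta_{k,\xi}\le1$. Since $\tau M^2\le\mu$, we also have
\[|\nabla\beta_{k,\xi}|\les\ell/r,\qquad |(\pa_t+2g\xi\cdot\nabla)\beta_{k,\xi}|\les\ell\mu/r .\]
Therefore \eqref{mass} yields
\[\frac d{dt}\int\beta_{k,\xi}|u_\xi|^2\le\frac{C\ell\mu}r\|u_\xi\|^2+2\int\beta_{k,\xi}|u_\xi||\cL u_\xi| .\]
Integrate from the left endpoint of $J\cap[0,T]$ to $t_k$, and sum over $k$ and $\xi$. Write $b_{k,\xi}=\beta_{k,\xi}(t_k,\cdot)$. Using $\ell^2\tau\mu=r$ and \eqref{orth}, we get
\begin{equation}\label{first}
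\sum_{k,\xi}\int b_{k,\xi}|u_\xi(t_k)|^2dx\les[u]_J .
\end{equation}

Let $\tilde b_{k,\xi}$ be a smooth truncation of $b_{k,\xi}$ to frequencies at most $\mu$. Then
\[|\tilde b_{k,\xi}-b_{k,\xi}|\les\frac{\ell}{r\mu}\le\ell^{-16},\qquad |\nabla\tilde b_{k,\xi}|+\mu^{-1}|\nabla^2\tilde b_{k,\xi}|\les\ell^{35}.\]
Put $U_k=\sum_\xi\tilde b_{k,\xi}u_\xi$. The spectra of the summands have bounded overlap. Hence $\|U_k\|\les\|u\|$, and $\sum_k\|U_k(t_k)\|^2\les[u]_J$ by \eqref{first}. The Leibniz rule and the Cauchy--Schwarz inequality in $\xi$ give $\|\cL U_k\|\les\ell^{49}(\|\cL u\|+M\|u\|)$. By Lemma \ref{lem:trace} with radius $O(M)$,
\begin{equation}\label{Uk}
\sum_kN_k\int_{I_k}|U_k(t,\Gamma_k(t))|^2dt\les M^2\sum_k[U_k]_{I_k}\les M^2\Big([u]_J+\ell^{49}M\sum_k\int_{I_k}e_M[u]\Big).
\end{equation}

\step{Mass that has met an earlier curve} Fix $x\in\Gamma_k(\bbr)$. If $b_{k,\xi}(x)\ne1$, then for some $j<k$ the point $x+2(t_j-t_k)g(x)\xi$ lies within $r$ of $\Gamma_j(\bbr)$. Fix $j$ and let $\xi$ vary. These points are separated by at least $c\tau\mu/\ell=cr\ell^{-3}$, and they lie in a ball of radius $O(\tau M)=O(\ell^7r)$. Since $\Gamma_j(\bbr)$ is a Lipschitz graph over a line, the part of its $r$-neighborhood in this ball is covered by $O(\ell^7)$ balls of radius $r$. Each of them contains $O(\ell^9)$ of the points.

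Summing over $j$, we see that $b_{k,\xi}(x)\neq1$ for only $O(\ell^{17})$ values of $\xi$. Thus $\sum_\xi|1-\tilde b_{k,\xi}(x)|^2\les\ell^{17}$, and $|u-U_k|^2\les\ell^{17}\sum_\xi|u_\xi|^2$ on $\Gamma_k(\bbr)$. Lemma \ref{lem:trace} with radius $O(\mu)$ and \eqref{orth} now give
\begin{equation}\label{rest}
\sum_kN_k\int_{I_k}|(u-U_k)(t,\Gamma_k(t))|^2dt\les\ell^{18}\mu^2[u]_J=M^2[u]_J .
\end{equation}

\step{Conclusion} Add \eqref{Uk} and \eqref{rest}, and take the supremum over the curves. By \eqref{avg},
\[\sum_{k=1}^\ell G(t_*+k\tau/\ell)\les M^2\Big(\bar e_M[u](t_*)+\ell^{49}M\sum_k\int_{I_k}e_M[u]\Big).\]
In $L^2(dt_*)$, the left-hand side has norm at least $\ell^{1/2}\|G\|_{L^2}$. The right-hand side has norm at most $CM^2(1+\ell^{50}/K)\|e_M[u]\|_{L^2}$. This proves the lemma.
\end{proof}

\subsection{Summation}
A \emph{family} is a sequence $\mathbf u=(u_N)$ of waves, where $u_N$ has spectrum in $\{N/2\le|\xi|\le2N\}$, or in $B(0,2)$ if $N=1$. Define
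\[\cN(\mathbf u):=\sup_t\sum_N\|u_N\|^2+\Big\|\sum_Ne_N[u_N]\Big\|_{L^2(\bbr)} .\]

\begin{lemma}
There is $\delta>0$ such that all families $\mathbf u,\mathbf f$ satisfy
\begin{gather}
\sum_N\Big(\sum_{M\le N}M^{-\gamma}\|u_Mf_N\|_{L^2L^2}\Big)^2\les T^{2\delta}\cN(\mathbf u)\cN(\mathbf f),\label{master}\\
\Big\|\Big(\sum_MM^{-\gamma}u_M\Big)\Big(\sum_Nf_N\Big)\Big\|_{L^2L^2}^2\les T^{2\delta}\cN(\mathbf u)\cN(\mathbf f).\label{product}
\end{gather}
\end{lemma}

\begin{proof}
Normalize $\cN(\mathbf u)=\cN(\mathbf f)=1$. Let $\Sigma_K$ be the sum of $M^{-2\gamma}\|u_Mf_N\|_{L^2L^2}^2$ over the pairs $M\le N$ with $\min(M,N/M)=K$. For given $K$ and $N$ there are at most two such $M$. By the Cauchy--Schwarz inequality, the left-hand side of \eqref{master} is at most $C\sum_KK^{1/240}\Sigma_K$.

We estimate $\Sigma_K$ in two ways. For pairs with $M=K$ or $M\le T^{-1/2}$, we use Bernstein's inequality and $d-2\gamma\le1$. The other pairs have $N=KM>T^{-1/2}$, and we use Lemma \ref{lem:Mor}. Together these give $\Sigma_K\les K^2T^{1/2}$.

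If $K\ge K_0$, let $G_M$ be the function of Lemma \ref{lem:gain} for $u_M$. Tile $\bbr$ by intervals of length $1/N$. Lemma \ref{lem:curve} and \eqref{avg} give $\|u_Mf_N\|_{L^2L^2}^2\les\int G_M\,\bar e_N[f_N]\,dt$. Consequently,
\[\Sigma_K\les\Big(\sum_{M\ge K}\|M^{-2\gamma}G_M\|_{L^2}^2\Big)^{1/2}\Big\|\sum_N\bar e_N[f_N]\Big\|_{L^2}\les K^{-1/120}.\]
Here the last norm is bounded by duality and the Hardy--Littlewood maximal theorem. Taking the smaller of the two bounds and summing in $K$ proves \eqref{master}.

In \eqref{product}, the terms with $M\le N/8$ or $N\le M/8$ are controlled by \eqref{master} and orthogonality in the larger frequency. The sum of the other terms is pointwise at most
\[C\Big(\sum_NN^{-\gamma}|u_N|^2\Big)^{1/2}\Big(\sum_NN^{-\gamma}|f_N|^2\Big)^{1/2}.\]
By \eqref{master}, $\|\sum_NN^{-\gamma}|u_N|^2\|_{L^2L^2}^2\le2\sum_{M\le N}M^{-2\gamma}\|u_Mu_N\|_{L^2L^2}^2\les T^{2\delta}$. The same holds for $\mathbf f$, and \eqref{product} follows.
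\end{proof}

\subsection{Proof of Proposition \ref{prop:bilinear}}\label{sec:charts}
Cover $\bar\Omega$ by finitely many small charts. Interior charts need only a cutoff, so consider a boundary chart. In normal coordinates $(x',x_d)$, $x_d\ge0$, the Laplacian is $g^{jk}\pa_j\pa_k$ plus first order terms, with $g^{dd}=1$ and $g^{jd}=0$ for $j<d$. We may assume $|g-I|\le\e_0$. Extend $g$ evenly in $x_d$, and then to a Lipschitz matrix on $\bbr^d$ with the same bound.

Let $\chi$ be a cutoff in the chart with $\pa_\nu\chi=0$. We arrange that the relative interiors of the sets $\{\chi=1\}$ cover $\bar\Omega$. Let $Eu$ be the even extension of $\chi u$. Then $E:\cH^\alpha\to H^\alpha(\bbr^d)$ is bounded for $0\le\alpha\le2$.

Let $P_N$ be the Littlewood--Paley projections on $\bbr^d$. By the Coifman--Meyer theorem \cite{CM}, the commutator of a Lipschitz function with an operator with symbol in $S^1_{1,0}$ is bounded on $L^2$. Applying this to $\sum_N\pm N^{1-|\beta|}P_N\pa^\beta$ and averaging over the signs gives
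\begin{equation}\label{CM}
\sum_NN^{2-2|\beta|}\|[g,P_N\pa^\beta]f\|^2\les\|f\|^2 .
\end{equation}

\step{The equation in a chart} We have $\cL P_NEu=P_NELu+\mathcal R_Nu$, where
\[\mathcal R_Nu=(\pa_jg^{jk})\pa_kP_NEu+[g^{jk},P_N]\pa_j\pa_kEu+P_N\big(g^{jk}\pa_j\pa_kEu-E\Delta u\big).\]
The last bracket is the even extension of a smooth first order operator applied to $u$. Therefore
\begin{equation}\label{RN}
\sum_NN^{2\alpha-2}\|\mathcal R_Nu\|^2\les\|u\|_{\cH^\alpha}^2,\qquad1\le\alpha\le2 .
\end{equation}
Indeed, for $\alpha=2$ we use \eqref{CM} directly. For $\alpha=1$ we also use $[g,P_N]\pa_jf=[g,P_N\pa_j]f+P_N(f\pa_jg)$. The other cases follow by interpolation.

For $z\in X^0$, let $U$ be $Ez$ multiplied by the evenly extended Jacobian of the chart. Given $\varphi\in H^2(\bbr^d)$, test $Lz$ against $\chi\cdot(\varphi(x',x_d)+\varphi(x',-x_d))\in\cH^2$. This shows that $F:=\ii\pa_tU+\pa_j\pa_k(g^{jk}U)$ satisfies $\|F\|_{L^2H^{-1}}\les\|z\|_{X^0}$. Moreover,
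\[\cL P_NU=P_NF+[g^{jk},P_N\pa_j\pa_k]U+(\pa_jg^{jk})\pa_kP_NU .\]
By \eqref{CM}, we get $\cN\big((P_NU)\big)\les\|z\|_{X^0}^2$.

\step{Proof of \eqref{B1}--\eqref{B3}} For a wave $f$ of frequency $O(N)$, \eqref{comm} gives $\|\cL\pa_jf\|\les N\|\cL f\|+N^2\|f\|$. Hence \eqref{RN} implies
\begin{gather*}
\cN\big((N^\gamma P_N\pa_jEu)\big)\les\|u\|_{X^{s_0}}^2,\\
\cN\big((P_N\pa_jEW)\big)+\cN\big((N^\gamma P_NEW)\big)\les\|W\|_{X^1}^2 .
\end{gather*}
The three estimates now follow from \eqref{product}.

\step{Proof of \eqref{B4}} Put $\omega_N=\min\{1,(\Lambda/N)^{\gamma/2}\}$. On $\bbr^d$ we have $\|F\|_{H_\Lambda}^2\sim\sum_N(\omega_NN^\gamma\|P_NF\|)^2$. The families $u^j_N=\omega_N^{1/2}N^\gamma P_N\pa_jEu$ satisfy
\[\cN(\mathbf u^j)\les\|u\|_{L^\infty\cH^{s_0}}\big(\|u\|_{L^\infty\cH^{s_0}}+\|Lu\|_{L^2H_\Lambda}\big).\]
To see this, put both factors $\omega_N^{1/2}$ in $\|u_N^j\|\|\cL u^j_N\|$ on the second norm, and use \eqref{RN}.

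Write $\pa_j\overline{Eu}\,\pa_kEu=\sum_NF_N$, where $F_N$ collects the products whose larger frequency is $N$. The spectrum of $F_N$ lies in $B(0,4N)$, and $\omega_NN^{\gamma/2}$ is nondecreasing. So Schur's test gives $\|\sum F_N\|_{H_\Lambda}^2\les\sum(\omega_NN^\gamma\|F_N\|)^2$. Since $\omega_N\le\omega_M$ for $M\le N$,
\[\omega_NN^\gamma|F_N|\le\sum_{M\le N}M^{-\gamma}\big(|u_M^ju_N^k|+|u_M^ku_N^j|\big).\]
We apply \eqref{master} and sum over the charts. \qed

\section{A priori estimates and uniqueness}\label{sec:4}

Below, $T(A)\in(0,1]$ is a time depending only on $A$ and $\Omega$, which we decrease finitely many times.

\subsection{Regularity of the pressure}

\begin{lemma}\label{lem:auto}
If a solution satisfies $\|\psi\|_{L^\infty H^{s_0}}\le A$ and $T\le T(A)$, then $\|p\|_{L^2H^\gamma}+\|\psi\|_{X^{s_0}}\le C(A)$.
\end{lemma}

\begin{proof}
By \eqref{basic}, $B_\Lambda:=\|p\|_{L^2H_\Lambda}$ is finite. Lemma \ref{lem:p}, \eqref{B4} and $L\psi=p\psi$ give
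\[B_\Lambda\les\|S\|_{L^2H_\Lambda}\le C(A)T^\delta(1+B_\Lambda).\]
Thus $B_\Lambda\le1$ for all $\Lambda$ if $T\le T(A)$. Letting $\Lambda\to\infty$ bounds $p$, and hence $L\psi$, in $L^2H^\gamma$.
\end{proof}

\subsection{Stability in a low-order norm}

\begin{proposition}\label{prop:stab}
Let $\psi,\tilde\psi$ be solutions on $[0,T]$ with $L^\infty H^{s_0}$ norms at most $A$, where $T\le T(A)$. Suppose their data have $W^{1,4}$ norms at most $R$. Then
\[\|\tilde\psi-\psi\|_{L^\infty L^2}\le C(R)\|\tilde\psi_0-\psi_0\|,\]
with $C(R)$ independent of $A$. If $\|\tilde\psi_0-\psi_0\|_{L^\infty}\le1/4$, then also $\|z\|_{X^0}\le C(A)\|z(0)\|$.
\end{proposition}

\begin{proof}
If $\|\tilde\psi_0-\psi_0\|_{L^\infty}>1/4$, the embedding $W^{1,4}\subset C^{1/4}$ gives $\|\tilde\psi_0-\psi_0\|\ge c(R)$, and the claim is trivial. Otherwise, by \eqref{basic}, we may assume that $|w-1|\le1/2$ and that both $W^{1,4}$ norms stay below $R+1$. Let $\vartheta=\arg w$. By \eqref{weq},
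\begin{equation}\label{phase}
\nabla\vartheta=\tilde a-a+V,\qquad V:=\Im\frac{z\bar q-\bar z\tilde q}w .
\end{equation}

\step{Estimate of $z$} Put $b=\|z\nabla\psi\|_{L^2L^2}+\|z\nabla\tilde\psi\|_{L^2L^2}<\infty$. The field $\tilde a-a$ is orthogonal to all gradients. Hence $\|\tilde a-a\|\le\|V\|$, and $\|\nabla w\|_{L^2L^2}\les b$ by \eqref{weq}. The first two terms on the right of \eqref{zeq} preserve the $L^2$ norm, so
\[\frac d{dt}\|z\|^2=-4\Im\int_\Omega\bar z\,q\cdot\nabla w\,dx,\qquad\text{and hence}\qquad \|z\|_{L^\infty L^2}\le\|z(0)\|+Cb .\]
Next, $\|a\cdot\nabla z\|_{\cH^{-1}}\le\|za\|$. We estimate the other terms of \eqref{zeq} in $L^{6/5}$, using \eqref{Sob} and \eqref{basic}. This gives $\|z\|_{X^0}\le C(A)(\|z(0)\|+b)$. By \eqref{B1} and Lemma \ref{lem:auto},
\[b\le C(A)T^\delta\big(\|z(0)\|+b\big).\]
For $T\le T(A)$ we conclude that $\|z\|_{L^\infty L^2}\le2\|z(0)\|$ and $\|z\|_{X^0}\le C(A)\|z(0)\|$.

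\step{Estimate of $w$} Let $\vartheta_\Omega$ be the mean of $\vartheta$. By \eqref{phase}, $\int\vartheta\Delta\varphi=-\int V\cdot\nabla\varphi$ for $\varphi\in\cH^2$. Therefore $\|\vartheta-\vartheta_\Omega\|\les\|V\|_{L^{6/5}}\le C(R)\|z\|$. Since $1-|w|\le|z|$, we get
\[\|w-e^{\ii\vartheta_\Omega}\|\le C(R)\|z\| .\]
This controls $w$ minus its mean. As $p-\tilde p$ has mean zero, \eqref{weq} and \eqref{basic} also give $|\frac d{dt}\int w|\le C(R)\|z\|$. Thus $\|w-1\|\le C(R)\|\tilde\psi_0-\psi_0\|$.
\end{proof}

Iterating Proposition \ref{prop:stab} proves part (2) of Theorem \ref{thm:spinor}.

\subsection{Higher norms}
We call a solution \emph{regular} if $\psi\in C([0,T];H^3)$. Then $W:=\pa_t\psi\in C([0,T];H^1)$, and $p\in C^1([0,T];L^2)$ by Lemma \ref{lem:p}.

\begin{lemma}
A regular solution satisfies
\begin{equation}\label{energy}
\frac d{dt}\int_\Omega\big(|\nabla W|^2+p|W|^2\big)dx=3\int_\Omega\pa_tp\,|W|^2dx .
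\end{equation}
\end{lemma}

\begin{proof}
Let $(\tilde\psi,\tilde p)=(\psi,p)(\cdot+h)$ and $u=\tilde\psi-\psi$, so that $Lu=pu+(\tilde p-p)\tilde\psi$. Take the real inner product with $\pa_tu$. The unit length constraints give $\Re(\tilde\psi^\dg\pa_tu)=-\Re(u^\dg W)$. Hence
\[\frac d{dt}\int_\Omega\big(|\nabla u|^2+p|u|^2\big)dx=\int_\Omega\big(\pa_tp\,|u|^2+2(\tilde p-p)\Re(u^\dg W)\big)dx .\]
Integrate in time, divide by $h^2$, and let $h\to0$.
\end{proof}

\begin{proposition}\label{prop:high}
Let $\psi$ be a regular solution on $[0,T]$, $T\le1$.
\begin{enumerate}
\item If $\|\psi\|_{L^\infty H^{s_0}}\le A$, $T\le T(A)$ and $\|\psi_0\|_{W^{1,4}}\le R$, then $\|\psi\|_{L^\infty H^2}\le C(R)\|\psi_0\|_{H^2}$.
\item If $\|\psi\|_{L^\infty H^2}\le B$, then $\|\psi\|_{L^\infty H^3}\le C(B)\|\psi_0\|_{H^3}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Proposition \ref{prop:stab} to $\psi$ and $\psi(\cdot+h)$, divide by $h$, and let $h\to0$. Since $z/h\to q_0$, we obtain
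\begin{equation}\label{q0}
\|W\|_{L^\infty L^2}\le C(R)\|W(0)\|,\qquad \|q_0\|_{X^0}\le C(A)\|W(0)\| .
\end{equation}
The claim follows from $\Delta\psi=p\psi-\ii W$, $\|p\|\le C(R)$ and $\|\psi_0\|=|\Omega|^{1/2}$.

\smallskip\noindent
(2) Constants may now depend on $B$. By iteration, we may assume that $T$ is small in terms of $B$. Put $y=\|W\|_{L^\infty H^1}$. We have $LW=pW+\psi\,\pa_tp$ and $\|pW\|\les y$. By Lemmas \ref{lem:p} and \ref{lem:auto} and \eqref{B2},
\[\|\pa_tp\|_{L^2L^2}\les\big\||\nabla\psi||\nabla W|\big\|_{L^2L^2}\les T^\delta\|W\|_{X^1}.\]
Hence $\|W\|_{X^1}\les y$. Next, $|W|^2\le|q_0||W|+|a_0||W|$, and $\|a_0\|_{L^3}\les1$ by \eqref{ISFframe}. So \eqref{B3} and \eqref{q0} give $\||W|^2\|_{L^2L^2}\les y$. Also $|\int p|W|^2|\le\|p\|_{L^3}\|W\|\|W\|_{L^6}\les y$. Integrating \eqref{energy}, we find
\[y^2\les1+\|W(0)\|_{H^1}^2+y+T^\delta y^2 ,\]
and thus $y\les1+\|W(0)\|_{H^1}$. Finally, $\|p\psi\|_{H^1}\les\|\nabla\psi\|_{L^6}\|\psi\|_{W^{2,3}}\les\|\psi\|_{H^3}^{1/2}$. By the equation, $1+\|W\|_{H^1}$ is therefore comparable to $\|\psi\|_{H^3}$.
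\end{proof}

\section{Regularization of \eqref{ISF}}\label{sec:5}

As in \cite{CW,CWW,K}, we obtain regular solutions from a parabolic approximation. We also relax the incompressibility. This makes the approximate system local and removes any condition on the topology of $\Omega$.

\begin{proposition}\label{prop:reg}
For each $\psi_0\in\cD^3$, there is a regular solution on an interval whose length depends only on $\Omega$ and an upper bound for $\|\psi_0\|_{H^3}$.
\end{proposition}

\begin{proof}
Let $0<\e<1$. For $\psi\ne0$, let $\mathcal A(\psi)$ be the real-linear map of $\bbc^2$ that multiplies by $1$ on $\bbr\psi$, by $1/\e$ on $\bbr\ii\psi$, and by $\ii+\e$ on $\bbc\psi^\perp$. Consider
\begin{equation}\label{reg}
\pa_t\psi=\mathcal A(\psi)\Delta\psi+|\nabla\psi|^2\psi,\qquad\pa_\nu\psi=0,\qquad\psi(0)=\psi_0 .
\end{equation}

\step{Solvability} The maps $\psi\mapsto\mathcal A(\psi)\Delta\in\mathcal B(\cH^3,H^1)$ and $\psi\mapsto|\nabla\psi|^2\psi\in\cH^{5/4}$ are smooth on the set of nowhere vanishing $\psi\in\cH^{11/4}$. The form $(\mathcal A(\psi)(1-\Delta)u,(1-\Delta)u')_{L^2}$ is bounded and coercive on $\cH^2$. So $\mathcal A(\psi)\Delta$, with domain $\cH^3$, generates an analytic semigroup on $H^1$.

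Under these conditions, the local theory of quasilinear parabolic equations \cite[Section 12]{Am} gives a maximal solution in $C([0,T_\e);\cH^3)\cap C^1([0,T_\e);H^1)$. It is smooth in $t>0$ with values in $\cH^3$. It continues as long as it stays bounded in $\cH^3$ and $|\psi|$ stays away from zero.

The function $m=|\psi|^2-1$ solves $\pa_tm=\Delta m+2|\nabla\psi|^2m$ with zero initial and Neumann data. Hence $|\psi|=1$. By \eqref{Lap}, equation \eqref{reg} now reads
\[\e a_0=\dv a,\qquad q_0=(\ii+\e)\dv q .\]
In particular, $a_0$ has mean zero and vanishes at $t=0$.

\step{Uniform estimate} Write $\nabla_a=\nabla-\ii a$. From \eqref{compat} we obtain
\begin{gather*}
\e\pa_ta_0=\Delta a_0+2\dv\Im(\bar q_0q),\qquad \pa_tq_0=(\ii+\e)\big(\nabla_a\cdot\nabla_aq_0+F\big),\\
F:=(|a|^2-\ii\e a_0)q_0+2\ii\dv(a_0q),
\end{gather*}
with $\pa_\nu a_0=\nu\cdot\nabla_aq_0=0$ for $t>0$. Set
\[y=\|\Delta\psi\|^2+\|\nabla_aq_0\|^2+\e\|\nabla a_0\|^2 .\]
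Let $C(y)$ denote increasing functions independent of $\e$. We have $\|\psi\|_{H^2}+\|q_0\|+\|\e a_0\|_{H^1}\le C(y)$. The bound $\|q_0a\|\les\|a\|_{L^6}\|q_0\|^{1/2}\|q_0\|_{H^1}^{1/2}$ then gives $\|q_0\|_{H^1}\le C(y)$. Since $\||\nabla\psi|^2\|_{H^1}\le C(y)\|\psi\|_{H^3}^{1/2}$, identity \eqref{Lap} yields $\|\psi\|_{H^3}\le C(y)$. Thus $a$ and $q$ are bounded in $H^2$, and
\[\|F\|_{H^1}+\|\pa_ta\|_{H^1}+\|\pa_t\psi\|_{H^1}\le C(y)(1+\|\Delta a_0\|).\]
Integration by parts gives
\begin{align*}
\frac d{dt}\|\Delta\psi\|^2&\le2\|\nabla\Delta\psi\|\|\nabla\pa_t\psi\|,\\
\frac d{dt}\|\nabla_aq_0\|^2&\le-2\e\|\nabla_a\cdot\nabla_aq_0\|^2+C\|\nabla_aq_0\|\big(\|\nabla_aF\|+\|q_0\pa_ta\|\big),\\
\e\frac d{dt}\|\nabla a_0\|^2&\le-\|\Delta a_0\|^2+4\|\dv\Im(\bar q_0q)\|^2 .
\end{align*}
Hence $y'+\frac12\|\Delta a_0\|^2\le C(y)$. On an interval $[0,T]$ depending only on the bound for $\|\psi_0\|_{H^3}$, the solutions therefore exist and satisfy $y(t)\le y(0)+Ct$. They are bounded in $L^\infty H^3\cap H^1H^1$, uniformly in $\e$.

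\step{Passage to the limit} By the Aubin--Lions lemma, a subsequence converges in $C([0,T];H^{s})$ for all $s<3$. The limit satisfies \eqref{ISFframe}. After multiplication by a phase depending only on $t$, it is a solution.

It remains to prove continuity in $H^3$. Let $Y=\|\Delta\psi\|^2+\|\nabla_a\dv q\|^2$ for the limit. As $\e\to0$, $y(0)\to Y(0)$, so lower semicontinuity gives $Y(t)\le Y(0)+Ct$. Together with weak continuity, this shows that $\dv q(t)\to\dv q(0)$ in $H^1$ as $t\downarrow0$. By \eqref{Lap}, $\psi(t)\to\psi_0$ in $H^3$. Uniqueness, time translation and the symmetry $\psi(t)\mapsto\bar\psi(-t)$ give continuity at all times.
\end{proof}

\section{Proof of Theorem \ref{thm:spinor}}\label{sec:6}

We use the Bona--Smith argument \cite{BS}, in the dyadic form described in \cite{IT}.

\subsection{Approximation of the data}
Let $f\in\cH^{s_0}$ take values in $\bbc^2$, with $|f|\ge1/2$. Following the normalization and projection steps of \cite{CKPSW}, put $\phi=f/|f|$ and
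\begin{equation}\label{Pi}
\Pi f:=e^{\ii\theta}\phi,\qquad\Delta\theta=-\dv\Im(\phi^\dg\nabla\phi),\qquad\pa_\nu\theta=0,\qquad\int_\Omega\theta\,dx=0 .
\end{equation}
For $s_0\le s\le3$, the map $\Pi$ is continuous from its domain in $\cH^s$ to $\cD^s$, and it fixes $\cD^s$. If $f$ and $\tilde f$ have $H^{s_0}$ norms at most $R$, then
\begin{equation}\label{Piest}
\|\Pi f\|_{H^s}\le C(R)\|f\|_{H^s},\qquad\|\Pi\tilde f-\Pi f\|\le C(R)\|\tilde f-f\| .
\end{equation}
The first bound follows from Moser's estimates and elliptic regularity. For the second, put $u=\tilde\phi-\phi$ and note that
\[\Im(\tilde\phi^\dg\nabla\tilde\phi-\phi^\dg\nabla\phi)=\nabla\Im(\phi^\dg u)+\Im\big(u^\dg\nabla(\phi+\tilde\phi)\big).\]
By duality, $\|\tilde\theta-\theta\|\les\|u\|+\|u^\dg\nabla(\phi+\tilde\phi)\|_{L^{6/5}}\le C(R)\|u\|$.

Let $\psi_0$ be as in the theorem, first with $s<3$. Put $m=2$ if $s<2$ and $m=3$ otherwise. Let $f^k$ be the projection of $\psi_0$ to the Neumann eigenvalues at most $4^k$. Then $|f^k|\ge1/2$ for $k\ge k_0(R)$. Define
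\[\psi_0^k=\Pi f^k\in\cD^3,\qquad c_k=2^{ks}\|\psi_0-f^k\|+2^{k(s-m)}\|f^k\|_{H^m}.\]
The spectral theorem gives $\|c\|_{\ell^2}\les\|\psi_0\|_{H^s}$. Since each $c_k$ is a seminorm of $\psi_0$, the sequence $c\in\ell^2$ depends continuously on $\psi_0\in H^s$. Let $\psi^k$ be the maximal regular solution with data $\psi_0^k$.

\subsection{Existence}
Suppose that $\psi^{k_0},\dots,\psi^{k_1}$ exist on $[0,T]$ with $H^{s_0}$ norms at most $A$, where $T\le T(A)$. Propositions \ref{prop:stab} and \ref{prop:high} and \eqref{Piest} give
\[\|\psi^{k+1}-\psi^k\|_{L^\infty L^2}\le C2^{-ks}(c_k+c_{k+1}),\qquad\|\psi^k\|_{L^\infty H^m}\le C2^{k(m-s)}c_k .\]
Here $C$ depends on $R$, $s$ and a bound for $\|\psi_0\|_{H^s}$, but not on $A$. Since $H^s=(L^2,H^m)_{s/m,2}$, we have
\[\Big\|\sum_ku_k\Big\|_{H^s}^2\les\sum_k\big(2^{ks}\|u_k\|+2^{k(s-m)}\|u_k\|_{H^m}\big)^2 .\]
Consequently, for $k_0\le k\le l\le k_1$,
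\begin{equation}\label{tail}
\|\psi^l-\psi^k\|_{L^\infty H^s}^2\le C\sum_{j\ge k}c_j^2,\qquad\|\psi^{k_0}\|_{L^\infty H^s}\le C .
\end{equation}

Take $s=s_0$. Then \eqref{tail} bounds all the $H^{s_0}$ norms by a constant $C_1(R)$, which we may take larger than the norms of the data. Choose $A=2C_1(R)$ and $T_*=T(A)$. By continuity, none of these finitely many solutions can reach the norm $A$ before time $T_*$ while all of them exist. Their $H^3$ norms stay bounded by Proposition \ref{prop:high}, so they extend to $[0,T_*]$ by Proposition \ref{prop:reg}. As $k_1$ is arbitrary, this holds for all $k\ge k_0$.

Now \eqref{tail} holds on $[0,T_*]$ for the given $s<3$. Thus $\psi^k$ converges in $C([0,T_*];H^s)$. The pressures converge by Lemma \ref{lem:p}, and the limit $\psi$ is a solution with data $\psi_0$. Lemma \ref{lem:auto} gives $p\in L^2H^\gamma$, and Proposition \ref{prop:stab} gives \eqref{Lip}.

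If $\psi_0\in\cD^3$, this solution is bounded in $H^2$ and agrees with the regular solution by uniqueness. By Proposition \ref{prop:high} (2), it is regular on all of $[0,T_*]$.

\subsection{Continuous dependence}
Let $\psi_{0,j}\to\psi_0$ in $H^s$, and denote the solutions by $\psi_{(j)}$. If $s<3$, the tails in \eqref{tail} are small uniformly in $j$. For fixed $k$, the solutions $\psi_{(j)}^k$ converge to $\psi^k$ in $L^\infty L^2$ and are bounded in $L^\infty H^m$. They therefore converge in $L^\infty H^s$, and so $\psi_{(j)}\to\psi$ in $C([0,T_*];H^s)$.

If $s=3$, the $\psi_{(j)}$ are bounded in $L^\infty H^3$ and converge in $C([0,T_*];H^{s'})$ for all $s'<3$. Hence $W_{(j)}\to W$ in $L^\infty L^4$, $p_{(j)}\to p$ in $L^\infty H^1$, and $\pa_tp_{(j)}\to\pa_tp$ weakly-$*$ in $L^\infty L^2$. By \eqref{energy}, $\|\nabla W_{(j)}(t_j)\|\to\|\nabla W(t)\|$ whenever $t_j\to t$. Thus $W_{(j)}\to W$ in $C([0,T_*];H^1)$. The identity $\Delta\psi=p\psi-\ii W$ gives convergence in $C([0,T_*];H^3)$. \qed

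\section{Proof of Theorem \ref{thm:director}}\label{sec:7}

We use two identities from \cite[Sections 2.1 and 5.2]{K}, which rely only on the constraints. If $\psi(t)\in\cD^{5/3}$ and $n=\psi^\dg\sigma\psi$, then $2a$ is the velocity $v$ in \eqref{director}, and
\begin{equation}\label{Hopf}
\pa_tn+(v\cdot\nabla)n-n\times\Delta n=2\Re\big(\psi^\dg\sigma(\pa_t\psi-\ii\Delta\psi)\big).
\end{equation}
They come from the pointwise formulas
\[2\Im(\psi^\dg\sigma\pa_j\psi)=2a_jn+\pa_jn\times n,\qquad 4\Im(\pa_1\psi^\dg\pa_2\psi)=n\cdot(\pa_1n\times\pa_2n),\]
so they remain valid for $\psi\in L^\infty H^{5/3}$ with $\pa_t\psi\in L^\infty H^{-1/3}$. The vectors $\ii\psi,\sigma_1\psi,\sigma_2\psi,\sigma_3\psi$ form a real orthonormal basis of $\bbc^2$. Hence \eqref{Hopf} vanishes if and only if $L\psi=p\psi$ for a real $p\in L^\infty H^{-1/3}$.

\step{Lifting} Since $\bar\Omega$ is contractible, each continuous $n_*:\bar\Omega\to\bbs^2$ is the director of a continuous unit spinor. Approximate this spinor uniformly by a smooth $\phi_*$ with $\pa_\nu\phi_*=0$. For $n$ uniformly close to $n_*$, the vector $f=\frac12(I+n\cdot\sigma)\phi_*$ satisfies $|f|\ge1/2$ and $(n\cdot\sigma)f=f$. So $\psi[n]:=\Pi f$ has director $n$, and $n\mapsto\psi[n]$ is continuous from $\cH^s$ to $\cD^s$. A bounded set of $H^{5/3}$ is precompact in $C(\bar\Omega)$, so finitely many $\phi_*$ suffice for all the data in the theorem. In particular, $\|\psi[n_0]\|_{H^{5/3}}\le C(R)$. Existence and continuous dependence now follow from Theorem \ref{thm:spinor}.

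\step{Uniqueness} Any solution $n$ has $\pa_tn\in L^\infty H^{-1/3}$, so it is continuous on $[0,T]\times\bar\Omega$. For a short time we may therefore set $\psi=\psi[n]=e^{\ii\theta}\phi$, and $\pa_t\phi\in L^\infty H^{-1/3}$. By \eqref{Pi} and \eqref{momentum} applied to $\phi$, we have $|\int\pa_t\theta\,\Delta\varphi|\le C\|\Delta\varphi\|_{H^{1/3}}$ for smooth $\varphi$ with $\pa_\nu\varphi=0$. Thus $\pa_t\theta$ and $\pa_t\psi$ belong to $L^\infty H^{-1/3}$. By \eqref{Hopf}, $\psi$ solves \eqref{ISF} after multiplication by a phase depending only on $t$. Theorem \ref{thm:spinor} (2) gives uniqueness for a short time, and hence on the whole interval. \qed

\section{Proof of Theorem \ref{thm:fail}}\label{sec:8}

Burq, G\'erard and Tzvetkov \cite{BGT03} used whispering gallery modes to show instability of the cubic Schr\"odinger equation on the disc. We use exact standing waves that concentrate in the same way. If a real function $f$ solves
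\begin{equation}\label{SG}
-\Delta f=\omega\sin f\cos f,\qquad\pa_\nu f=0,
\end{equation}
then $\psi=e^{\ii\beta t}(\cos f,\,e^{-\ii\omega t}\sin f)^\top$ satisfies \eqref{ISFframe}. We choose the constant $\beta$ so that $p$ has mean zero. Below, $m$ is a large integer, and constants may depend on $T_*$ and $C_*$.

\step{An increasing sequence of profiles} Let $\theta$ be the polar angle of $(x_1,x_2)$. Let $\mathcal V$ be the space of real functions that are odd under $\theta\mapsto-\theta$ and under $\theta\mapsto2\pi/m-\theta$. We order $\mathcal V$ by the values on the wedge $0<\theta<\pi/m$. Its elements contain only spherical harmonics of degree at least $m$. The only one of degree $m$ is $Y=\Im(x_1+\ii x_2)^m/|x|^m$.

Let $\lambda$ be the least Neumann eigenvalue on $\mathcal V$, with eigenfunction $\varphi\ge0$ in this order and $\|\varphi\|=1$. A test function $\chi(m^{2/3}(1-|x|))Y$, with a fixed cutoff $\chi$, shows that
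\[m^2\le\lambda\le m^2+Cm^{4/3}.\]
Put $\omega_j=\lambda+j\pi/T_*$. By the maximum principle, the map $f\mapsto\omega_j(\omega_j-\Delta)^{-1}(f+\sin f\cos f)$ preserves $\mathcal V$, its order, and the bound $|f|\le\pi/2$. Since $\|\varphi\|_{L^\infty}\les m^2$, the function $cm^{-3}\varphi$ is a subsolution of \eqref{SG} for $\omega_1$. A solution for $\omega_j$ with values in $[0,\pi/2]$ on the wedge is a subsolution for $\omega_{j+1}$. Monotone iteration thus gives smooth solutions $f_j\in\mathcal V$ of \eqref{SG} with $\omega=\omega_j$, such that
\[cm^{-3}\varphi\le f_1\le f_2\le\dots\le\pi/2\qquad\text{on the wedge}.\]
Denote the corresponding spinors by $\psi^j$.

\step{Smallness in $H^s$} Let $f=f_j$, with $\kappa:=\omega_j-\lambda\le(\log m)^2$. Testing \eqref{SG} with $f$ gives
\[\lambda\|f\|^2\le\|\nabla f\|^2\le(\lambda+\kappa)\big(\|f\|^2-c\|f\|_{L^4}^4\big).\]
Let $f'$ be the part of $f$ of degree greater than $m$. Then $\|\nabla f'\|^2\ge(\lambda+2m)\|f'\|^2$. Also $\|\nabla f\|^2\ge m^2\||x|^{-1}f\|^2$. We deduce that
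\[\|f\|_{L^4}^4\les\kappa m^{-2}\|f\|^2,\qquad\int_\Omega(|x|^{-2}-1)f^2dx\les m^{-2/3}\|f\|^2,\qquad\|f'\|^2\le\frac\kappa{2m}\|f\|^2 .\]
If $d=2$, at least half of $\|f\|^2$ therefore lies in $Z=\{|x|\ge1-Cm^{-2/3}\}$. If $d=3$, the harmonic $Y$ concentrates at distance $O(m^{-1/2})$ from the equator, so the same holds for
\[Z=\{|x|\ge1-Cm^{-2/3},\ |x_3|\le Cm^{-1/2}\}.\]
In both cases $|Z\cap\Omega|\les m^{2-2s_1}$. From $\|f\|^4\le4|Z\cap\Omega|\,\|f\|_{L^4}^4$ we get $\|f\|\les m^{-s_1}\log m$.

Furthermore, $\|f\|_{H^2}\les m^2\|f\|$ and $\|\nabla f\|_{L^4}^2\les\|f\|_{L^\infty}\|f\|_{H^2}$. Interpolating between $L^2$ and $H^2$, we obtain
\[\|\psi^j(0)-(1,0)^\top\|_{H^s}\les m^{s-s_1}\log m ,\]
which is less than $\e$ for large $m$.

\step{Failure of \eqref{Lip}} Suppose that \eqref{Lip} holds for all pairs $\psi^j,\psi^{j+1}$ with $\omega_{j+1}-\lambda\le(\log m)^2$. The quantity $2\bar\psi_1\psi_2=e^{-\ii\omega t}\sin2f$ is a Lipschitz function of $\psi\in\bbs^3$. Since $(\omega_{j+1}-\omega_j)T_*=\pi$, evaluating it at $t=T_*$ gives
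\[\|\sin2f_j\|\le\|\sin2f_j+\sin2f_{j+1}\|\les\|f_{j+1}-f_j\| .\]
On the other hand, $\int f_j\sin2f_j=2\omega_j^{-1}\|\nabla f_j\|^2\ge\|f_j\|^2$, so $\|f_j\|\le\|\sin2f_j\|$. By the ordering of the profiles,
\[\|f_{j+1}\|^2\ge\|f_j\|^2+\|f_{j+1}-f_j\|^2\ge(1+c)\|f_j\|^2 ,\]
with $c>0$ independent of $m$. We can iterate this at least $c(\log m)^2$ times, starting from $\|f_1\|\ge cm^{-3}$. For large $m$ the result contradicts $|f_j|\le\pi/2$. \qed

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993, 9--126.

\bibitem{A} R. Anton, \emph{Strichartz inequalities for Lipschitz metrics on manifolds and nonlinear Schr\"odinger equation on domains}, Bull. Soc. Math. France \textbf{136} (2008).

\bibitem{BSS} M. D. Blair, H. F. Smith and C. D. Sogge, \emph{On Strichartz estimates for Schr\"odinger operators in compact manifolds with boundary}, Proc. Amer. Math. Soc. \textbf{136} (2008).

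\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975).

\bibitem{BGT03} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Two singular dynamics of the nonlinear Schr\"odinger equation on a plane domain}, Geom. Funct. Anal. \textbf{13} (2003).

\bibitem{BGT04} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004).

\bibitem{CSU} N.-H. Chang, J. Shatah and K. Uhlenbeck, \emph{Schr\"odinger maps}, Comm. Pure Appl. Math. \textbf{53} (2000).

\bibitem{CWW} B. Chen, G. Wang and Y. Wang, \emph{Existence of weak solutions and regular solutions to the incompressible Schr\"odinger flow}, arXiv:2604.07696.

\bibitem{CW} B. Chen and Y. Wang, \emph{Existence and uniqueness of local regular solution to the Schr\"odinger flow from a bounded domain in $\bbr^3$ into $\bbs^2$}, arXiv:2111.14077.

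\bibitem{CKPSW} A. Chern, F. Kn\"oppel, U. Pinkall, P. Schr\"oder and S. Wei{\ss}mann, \emph{Schr\"odinger's smoke}, ACM Trans. Graph. \textbf{35} (2016).

\bibitem{CM} R. Coifman and Y. Meyer, \emph{Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires}, Ann. Inst. Fourier \textbf{28} (1978).

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{62} (2009).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\bbr^3$}, Comm. Pure Appl. Math. \textbf{57} (2004).

\bibitem{DW} W. Ding and Y. Wang, \emph{Local Schr\"odinger flow into K\"ahler manifolds}, Sci. China Ser. A \textbf{44} (2001).

\bibitem{G} P. Grisvard, \emph{Caract\'erisation de quelques espaces d'interpolation}, Arch. Rational Mech. Anal. \textbf{25} (1967).

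\bibitem{HZ} J. Huang and L. Zhao, \emph{Asymptotic behaviors of incompressible Schr\"odinger flow for small data in three dimensions}, arXiv:2105.00390.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Local well-posedness for quasi-linear problems: a primer}, Bull. Amer. Math. Soc. \textbf{60} (2023).

\bibitem{J} J.-C. Jiang, \emph{Bilinear Strichartz estimates for Schr\"odinger operators in 2 dimensional compact manifolds with boundary and cubic NLS}, arXiv:0909.2902.

\bibitem{K} J. Kim, \emph{Local well-posedness of the two-dimensional incompressible Schr\"odinger flow}, arXiv:2610.24933.

\bibitem{M} H. McGahagan, \emph{An approximation scheme for Schr\"odinger maps}, Comm. Partial Differential Equations \textbf{32} (2007).

\bibitem{P} F. Planchon, \emph{On the cubic NLS on 3D compact domains}, arXiv:1210.4362.

\bibitem{PV} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

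\bibitem{SSB} P.-L. Sulem, C. Sulem and C. Bardos, \emph{On the continuous limit for a system of classical spins}, Comm. Math. Phys. \textbf{107} (1986).

\bibitem{TZ} L. Tu and Y. Zhou, \emph{Low-regularity Schr\"odinger map flow on high-dimensional periodic domains}, arXiv:2606.12926.

\end{thebibliography}

\end{document}
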